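\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\tilde{E}}
\newcommand{\T}{\underline{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sz}[1]{\langle #1\rangle}

\title{Escaping endpoints explode beyond the exponential family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 54F15}

\begin{document}

\begin{abstract}
Alhabib and Rempe-Gillen proved that $\infty$ is an explosion point for the escaping endpoints of $e^z+a$ when the singular value $a$ is in the Fatou set, on a hair, or an endpoint. We extend this theorem to entire functions of finite order with bounded singular set. The three alternatives are replaced by one weaker condition, which asks that the singular set be tied to infinity by a suitable closed set.

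The result covers functions with finitely many singular values, all accessible by rays; all geometrically finite functions of finite order; and, with no assumption on the dynamics, all real functions in this class with real singular values. It also applies to exponential maps with an invariant Siegel disc of bounded type. We do not settle the conjecture that every exponential map has the property.
\end{abstract}

\maketitle

\section{Introduction}

A set $A\subset\C$ is \em{totally separated} \em if any two of its points lie in complementary relatively open subsets of $A$. If, nevertheless, $A\cup\{\infty\}$ is connected, then $\infty$ is called an \emph{explosion point} for $A$. Mayer \cite{mayer} discovered that the endpoints of the Julia set of $f_a(z)=e^z+a$ behave in this way for $a<-1$.

Alhabib and Rempe-Gillen \cite[Theorem~1.3]{ARG} showed that $\infty$ is an explosion point for the set of \emph{escaping} endpoints of $f_a$ whenever $a$ is in the Fatou set, on a hair, or an endpoint. They proved the connectedness half of this statement for all functions of finite order with bounded singular set \cite[Theorem~1.9]{ARG}. Outside the exponential family, they obtained total separation for hyperbolic and strongly subhyperbolic maps, by conjugating to a simpler function on the escaping set. The same method applies to the strongly geometrically finite maps of \cite{ARS}. These classes exclude asymptotic values in the Julia set, as well as singular values in the Julia set with infinite orbits. In \cite[Remark~7.3]{ARG} it is suggested that accessibility of the singular values should be enough. We prove this here.

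Throughout, $f$ is a transcendental entire function of finite order whose set $S(f)$ of singular values is bounded. External addresses are recalled in Section~\ref{sec:log}.

\begin{defn}[Escaping endpoints]
An escaping point $z$ is \emph{slowest} if the following holds for all large $n$: every escaping point $w\neq f^n(z)$ with the same external address as $f^n(z)$ satisfies $|f^k(w)|>|f^{n+k}(z)|$ for all large $k$.

An \emph{escaping endpoint} is a slowest point whose orbit contains no critical point. The set of escaping endpoints is denoted by $\E(f)$.
\end{defn}

\begin{remark}
The slowest points are the escaping endpoints of \cite[Remark~7.1]{ARG}. As observed there, a slowest point whose orbit meets a critical point is interior to an arc of escaping points, so it is not an endpoint in the sense of \cite[Definition~1.1]{ARG}. This is why we leave out these countably many points. There are none unless a critical value is slowest. In particular, there are none for exponential maps, or in cases (b)--(d) below.
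\end{remark}

A \emph{ray tail} is an injective curve $\gamma\colon[0,\infty)\to\C$ such that $f^n\to\infty$ uniformly on $\gamma$, and $f^n(\gamma(t))\to\infty$ as $t\to\infty$ for each $n\geq0$. We call a point $s$ \emph{accessible} if there is an injective curve $\gamma\colon[0,\infty)\to\C$ with $\gamma(0)=s$ whose restriction to $[t,\infty)$ is a ray tail for every $t>0$. That is, $s$ lies on a dynamic ray or is the landing point of one.

\begin{thm}[Escaping endpoints of finite-order functions explode]\label{thm:main}
Let $f$ be a transcendental entire function of finite order with bounded singular set. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $S(f)$ is finite, and every singular value is accessible.
\item The postsingular set is bounded, $S(f)\cap F(f)$ is a compact subset of the union of the attracting and parabolic basins, and $S(f)\cap J(f)$ is a finite set of accessible points. This is the case whenever $f$ is geometrically finite.
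\item $f(\R)\subset\R$ and $S(f)\subset\R$.
\item $S(f)$ is contained in a continuum $X$ of non-escaping points with $X\cap f(X)\neq\emptyset$.
\end{enumerate}
Then $\infty$ is an explosion point for $\E(f)$.
\end{thm}

Here \emph{geometrically finite} means that $S(f)\cap F(f)$ is compact and that the postsingular set meets $J(f)$ in a finite set \cite{MB}. For $f=f_a$, cases (a) and (b) give back \cite[Theorem~1.3]{ARG}; see \cite[Corollary~6.5 and Observation~6.6]{ARG}. Case (a) allows asymptotic values, recurrence and dense singular orbits. Case (c) includes $\lambda\sin z$ and $\lambda\cos z$ for every real $\lambda\neq0$. It also includes $(\cosh z)^2$. The conclusions for this map and for geometrically finite maps were both predicted in \cite[Remark~7.3]{ARG}.

Case (d) gives something new even for exponential maps, where irrationally indifferent cycles are excluded from \cite[Theorem~8.1]{ARG}. We combine it with a recent theorem of Fu, Yang and Zhang \cite{FYZ}.

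\begin{cor}[Siegel discs of bounded type]\label{cor:siegel}
If $f_a$ has an invariant Siegel disc with rotation number of bounded type, then $\infty$ is an explosion point for $\E(f_a)$.
\end{cor}

\subsection*{Tethers}
The four cases of Theorem~\ref{thm:main} are instances of one condition.

\begin{defn}[Tethers]
A closed set $\Gamma\subset\C$ is a \emph{tether} for $f$ if it has the following properties.
\begin{enumerate}[(T1)]
\item $S(f)\subset\Gamma$, and $\Gamma\cup\{\infty\}$ is connected.
\item $\Gamma=\Gamma_0\cup\gamma_1\cup\dots\cup\gamma_k$, with $k\geq0$. Here $\Gamma_0$ is a closed set on which $f$ is bounded, and the $\gamma_i$ are pairwise disjoint arcs to infinity along which $f\to\infty$.
\item Each point of $\Gamma$ of sufficiently large modulus is mapped into $\Gamma$, or lies on some $\gamma_i$ that is a ray tail.
\item Each escaping endpoint $v\in\Gamma$ is a \emph{free end}: near $v$, the set $\Gamma$ coincides with an arc that ends at $v$.
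\end{enumerate}
\end{defn}

\begin{thm}[Tethered maps explode]\label{thm:tether}
Let $f$ be a transcendental entire function of finite order with bounded singular set. If $f$ has a tether, then $\infty$ is an explosion point for $\E(f)$.
\end{thm}

\subsection*{Idea of the proofs}
As in \cite{ARG}, we cut the plane along $f^{-1}(\Gamma)$ and show that different escaping endpoints have different itineraries. For exponential maps, two addresses with a common itinerary are made up of blocks controlled by the kneading sequence, and an explicit growth criterion shows that such addresses carry no escaping endpoint \cite[Proposition~6.10]{ARG}. We borrow the idea of a decomposition into blocks. However, neither the combinatorial description nor the growth criterion is available for general $f$.

We replace the criterion by a geometric one in Section~\ref{sec:blocks}, using estimates of the type introduced in \cite{baranski,RRRS}. In Section~\ref{sec:tether} we obtain the blocks by lifting a path between two orbits until it runs into the tether. This requires no control of the shape of $\Gamma$ near the singular values, or of their orbits. Tethers are constructed in Section~\ref{sec:finding}, and Section~\ref{sec:further} describes what remains open.

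\subsection*{Basic notation}
We write $F(f)$, $J(f)$ and $I(f)$ for the Fatou, Julia and escaping sets; $I(f)\subset J(f)$ by \cite{EL}. The unit disc is $\D$, the right half-plane is $\HH$, and $\sz{x}=\max(1,\re x)$.

\section{Logarithmic coordinates and the speed ordering}\label{sec:log}

After conjugating by a linear map, we may assume that $S(f)\cup\{f(0)\}\subset\D$. The components of $f^{-1}(\C\setminus\overline{\D})$ are then simply connected and omit $0$. There are finitely many of them, by the Denjoy--Carleman--Ahlfors theorem. We call the components of their preimage under $\exp$ the \emph{tracts}. On the union of the tracts there is a $2\pi i$-periodic function $\Phi$ with $\exp\circ\Phi=f\circ\exp$ that maps each tract conformally onto $\HH$.

The \emph{address} of a point with a full $\Phi$-orbit is the sequence $\T=T_0T_1\dots$ of tracts that it visits. Two points in the plane of $f$ have the same \emph{external address} if they have logarithms with the same address.

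If the rescaling above is chosen suitably, then there are $\rho,C\geq1$ such that every tract $T$, with inverse branch $h=(\Phi|_T)^{-1}$, satisfies
\begin{align}
|h'(u)|&\leq 4\pi/\re u &&(u\in\HH),\label{eq:exp}\\
\log\re u&\leq\rho\,\sz{h(u)} &&(u\in\HH),\label{eq:order}\\
|x-x'|&\leq C\max(\sz{x},\sz{x'}) &&(x,x'\in T).\label{eq:slope}
\end{align}
The first inequality is \cite[Lemma~1]{EL}, and the second expresses that $f$ has finite order. The third says that the tracts of a finite-order function have bounded slope \cite[Theorem~5.6]{RRRS}.

\begin{lem}[Pulling back]\label{lem:pull}
Suppose that $\re u,\re u'\geq1$ and $|u-u'|\leq M\re u'$. Then every inverse branch $h$ satisfies
\[ |h(u)-h(u')|\leq 4\pi(\log\re u'+M)\leq4\pi\bigl(\rho\sz{h(u')}+M\bigr). \]
\end{lem}
\begin{proof}
If $\re u\geq\re u'$, integrate \eqref{eq:exp} along the segment from $u'$ to $u$. Otherwise integrate first vertically and then horizontally. The second inequality is \eqref{eq:order}.
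\end{proof}

Set $K=4\pi\rho+2$ and $R_0=4\pi CK$. Let $J_{\T}$ be the set of points with address $\T$ whose orbits stay in $\{\re x\geq R_0\}$. For $x,x'\in J_{\T}$, we say that $x$ is \emph{faster} than $x'$, and write $x\succ x'$, if
\begin{equation}\label{eq:head}
\re\Phi^n(x)>K\re\Phi^n(x')
\end{equation}
for some $n\geq0$. This is the speed ordering of \cite{RRRS}. We include a proof of the properties that we need.

\begin{lem}[Speed ordering]\label{lem:speed}
If \eqref{eq:head} holds for some $n$, then it holds for all larger $n$. The relation $\succ$ is a total order on $J_{\T}$, and the faster of any two points escapes. A connected subset of $J_{\T}$ contains every point that lies between two of its points.
\end{lem}
\begin{proof}
Write $x_n=\Phi^n(x)$ and $x_n'=\Phi^n(x')$. If $\re x_{n+1}\leq K\re x_{n+1}'$, then $|x_{n+1}-x'_{n+1}|\leq CK\re x'_{n+1}$ by \eqref{eq:slope}. Lemma~\ref{lem:pull} gives
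\[ \re x_n\leq(1+4\pi\rho)\re x_n'+4\pi CK\leq K\re x_n'. \]
This proves the first claim, and hence that $\succ$ is a strict partial order.

Let $x\neq x'$. By \eqref{eq:exp}, $|x_n-x_n'|\geq2^n|x-x'|$. If neither point were faster, then \eqref{eq:slope} would give $|x_n-x_n'|\leq CK\min(\re x_n,\re x_n')$ for all $n$. By \eqref{eq:exp} we would have $|x_{n-1}-x_{n-1}'|\leq4\pi CK$, a contradiction. If $x\succ x'$, then $C\re x_n\geq2^n|x-x'|$ for large $n$, so $x$ escapes.

The last claim holds because the points faster than a given point, and those slower than it, form two disjoint relatively open subsets of $J_{\T}$.
\end{proof}

Observe that a ray tail can be shortened so that all of its iterates avoid any given disc.

\begin{cor}[Arcs of escaping points]\label{cor:arcs}\leavevmode
\begin{enumerate}[(a)]
\item An escaping endpoint is not interior to any arc on which $f^n\to\infty$ uniformly.
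\item Outside a sufficiently large disc, two given ray tails either coincide or are disjoint.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Suppose that $z\in\E(f)$ is interior to such an arc, and take $n$ large. Since $f^n$ is injective near $z$, we obtain an arc in some $J_{\T}$ with a logarithm $x$ of $f^n(z)$ in its interior. As $z$ is slowest, all other points of this arc are faster than $x$. Choose points $q'\succ q$ on opposite sides of $x$. The subarc from $x$ to $q'$ omits $q$, contrary to Lemma~\ref{lem:speed}.

(b) Shorten both tails so that their iterates have modulus at least $e^{R_0}$. If they still meet, then they lift to curves in one set $J_{\T}$ with a common point $q$. Let $p$ be a point of one curve with $\re p>K\re q$. The other curve contains $q\prec p$, and also points faster than $p$. Hence it contains $p$.
\end{proof}

The connectedness half of our theorems is due to Alhabib and Rempe-Gillen.

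\begin{prop}[Escaping endpoints connect to infinity]\label{prop:connected}
The set $\E(f)\cup\{\infty\}$ is connected.
\end{prop}
\begin{proof}
By \cite[proof of Theorem~1.9 and Remark~7.2]{ARG}, there is a nonempty set $A$ of slowest points, disjoint from the grand orbits of all critical points, such that $A\cup\{\infty\}$ is connected. Each $f^{-n}(A)\cup\{\infty\}$ is then connected \cite[Lemma~4.3]{ARG}. The union of the sets $f^{-n}(A)$ is contained in $\E(f)$ and is dense in $J(f)$. The claim follows.
\end{proof}

\section{Addresses without escaping endpoints}\label{sec:blocks}

Let $z\in I(f)$ have its orbit outside $\overline{\D}$. Let $(x_n)_{n\geq0}$ be the $\Phi$-orbit of a logarithm of $z$, let $T_n$ be the tract containing $x_n$, and set $h_n=(\Phi|_{T_n})^{-1}$. Suppose that we are given constants $B,M\geq1$ and points $b_n\in T_n$ with $1\leq\re b_n\leq B$. Define
\[ e_n=h_n(b_{n+1})\in T_n. \]
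One may think of $e_n$ as marking the entrance to the fundamental domain that contains $x_n$.

\begin{defn}[Blocks]
Let $R\geq B$ and $j\leq m$. We call $(j,m)$ an \emph{$R$-block} if there are points $y_j,\dots,y_m$, all with real part at least $R$, such that
\[ \re y_j=R,\qquad y_i=h_i(y_{i+1})\quad(j\leq i<m),\qquad |y_m-e_m|\leq M\re y_m. \]
\end{defn}

Thus an orbit that starts at real part $R$ and follows $z$ from time $j$ gets about as far out as the entrance $e_m$.

\begin{prop}[Blocks exclude endpoints]\label{prop:blocks}
The following holds whenever $R$ is sufficiently large in terms of $f$, $B$ and $M$. Suppose that for every large $m$ there is an $R$-block $(j(m),m)$, and that $j(m)\to\infty$. Then $z$ is not slowest.
\end{prop}
\begin{proof}
Set $M_1=M+K$, $M_2=CM_1+M$ and $R'=M_1R$. We require that
\begin{equation}\label{eq:R}
R\geq\max\bigl(R_0,\ B,\ 4\pi M_2,\ 4\pi(\log R'+C)\bigr).
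\end{equation}

Fix a large integer $N$. We define curves $\Lambda_i\subset T_i\cap\{\re x\geq R\}$, for $i=N,N-1,\dots,0$, along which the real parts tend to $+\infty$. Let $\Lambda_N$ be any such curve that starts at real part $R$. Let $\Lambda_i$ be the curve $h_i(\Lambda_{i+1})$, except that, if this curve meets the line $\{\re x=R\}$, we discard everything before the last intersection. Let $p_i\in\Lambda_i$ have minimal real part. Then
\begin{equation}\label{eq:mu}
\re p_i\leq\max\bigl(R,\re h_i(p_{i+1})\bigr).
\end{equation}

\smallskip
\noindent\emph{Claim. If $(j,m)$ is an $R$-block with $m<N$, and $\re p_{m+1}\leq R'$, then $\re p_j\leq R'$.}
\smallskip

Let $y_j,\dots,y_m$ be the points of the block. We show by downward induction that
\begin{equation}\label{eq:ind}
\re p_i\leq M_1\re y_i\qquad\text{and}\qquad|p_i-y_i|\leq M_2\re y_i\qquad(j\leq i\leq m).
\end{equation}
By \eqref{eq:slope}, $|b_{m+1}-p_{m+1}|\leq C\re p_{m+1}$. So Lemma~\ref{lem:pull} and \eqref{eq:R} give
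\[ |h_m(p_{m+1})-e_m|\leq4\pi(\log R'+C)\leq R. \]
Since $\re e_m\leq(M+1)\re y_m$, it follows from \eqref{eq:mu} that $\re p_m\leq(M+2)\re y_m\leq M_1\re y_m$. As $p_m$ and $e_m$ both belong to $T_m$, we also have
\[ |p_m-y_m|\leq|p_m-e_m|+|e_m-y_m|\leq(CM_1+M)\re y_m. \]
This is \eqref{eq:ind} for $i=m$. If $j\leq i<m$ and \eqref{eq:ind} holds for $i+1$, then Lemma~\ref{lem:pull} gives
\[ \re h_i(p_{i+1})\leq(1+4\pi\rho)\re y_i+4\pi M_2\leq M_1\re y_i. \]
By \eqref{eq:mu}, $\re p_i\leq M_1\re y_i$. The second inequality in \eqref{eq:ind} follows from \eqref{eq:slope}, since $p_i,y_i\in T_i$. The case $i=j$ proves the claim.

\smallskip
Now let $n$ be any integer so large that $j(m)$ is defined and $\re x_m>K(R'+1)$ for all $m\geq n$. Choose $n'>n$ such that $j(m)\geq n$ for all $m\geq n'$, and let $N>n'$. Starting from $\re p_N=R$, apply the claim at the decreasing sequence of times
\[ n_0=N,\qquad n_{l+1}=j(n_l-1). \]
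The first of these that is at most $n'$ is at least $n$. Hence there is $k\in[n,n']$ with $\re p_k\leq R'$, and one value of $k$ works for infinitely many $N$.

For each such $N$, the curve $\Lambda_k$ contains a point with real part $R'$ and a point with real part $R'+1$. By \eqref{eq:slope} these points stay in a bounded set. The sets $h_i(\{\re u\geq R\})$ are closed in $\C$. Letting $N\to\infty$, we therefore obtain two distinct points of $J_{T_kT_{k+1}\dots}$ with real parts at most $R'+1$.

By Lemma~\ref{lem:speed}, one of these, say $q$, escapes. Since $\re x_k>K\re q$, the same lemma gives $\re x_{k+i}>K\re\Phi^i(q)$ for all $i\geq0$. So $e^q$ is an escaping point with the same external address as $f^k(z)$, whose iterates are always smaller than those of $f^k(z)$. As $k\geq n$ can be arbitrarily large, $z$ is not slowest.
\end{proof}

\section{Maps with a tether}\label{sec:tether}

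Fix a tether $\Gamma$ for $f$. By (T1), the components of $\C\setminus\Gamma$ are simply connected and contain no singular values. Hence $f$ maps each component of $f^{-1}(\C\setminus\Gamma)$ conformally onto one of them. We call the components of $f^{-1}(\C\setminus\Gamma)$ \emph{cells}.

\subsection*{Itineraries}
An escaping endpoint need not lie in a cell, but it always determines one.

\begin{lem}[Cells of escaping endpoints]\label{lem:cells}
For each $z\in\E(f)$ there is a unique cell $V(z)$ such that some neighbourhood of $z$ is contained in $V(z)\cup f^{-1}(\Gamma)$. The map $z\mapsto V(z)$ is locally constant on $\E(f)$. If $z\neq w$ and $f(z)=f(w)$, then $V(z)\neq V(w)$.
\end{lem}
\begin{proof}
The point $f(z)$ belongs to $\E(f)$, so it is either outside $\Gamma$ or a free end. In both cases it has arbitrarily small neighbourhoods $U$ for which $U\setminus\Gamma$ is connected and nonempty. Since $f$ is a local homeomorphism at $z$, the first claim follows, and $z\in\overline{V(z)}$. This also gives the second claim.

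Suppose that $z\neq w$, $f(z)=f(w)$ and $V(z)=V(w)$. Then points of $\C\setminus\Gamma$ near $f(z)$ have two preimages in this cell, which is impossible.
\end{proof}

The \emph{itinerary} of $z\in\E(f)$ is the sequence of cells $V(f^n(z))$, $n\geq0$.

\subsection*{Sectors}
Choose $r>1$ so large that $\mathcal U=\{z\colon|f(z)|>r\}$ is disjoint from $\Gamma_0$ and from $\{|z|\leq e\}$. The boundary of $\mathcal U$ consists of finitely many disjoint curves that tend to $\infty$ in both directions, and each $\gamma_i$ eventually lies in $\mathcal U$. Near $\infty$, finitely many disjoint arcs to $\infty$ are topologically a family of radii. Hence there are finitely many disjoint domains $\Sigma\subset\mathcal U\setminus\Gamma$ that cover $\mathcal U\setminus\Gamma$ apart from a bounded set. We call them \emph{sectors}.

We now make a sequence of choices, all depending only on $f$ and $\Gamma$.

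Pick a base point $b_\Sigma$ in each sector, and let $B=\max_\Sigma\log|b_\Sigma|$. Whenever two sectors lie in the same component of $\C\setminus\Gamma$, fix a smooth \emph{connecting path} in that component between their base points.

If $V$ is a cell with $0\notin V$, then any branch $\psi$ of $\log\circ(f|_V)^{-1}$ is univalent on $f(V)$, and its image contains no disc of radius greater than $\pi$. By Koebe's theorem, $|\psi'(\zeta)|\leq4\pi/\operatorname{dist}(\zeta,\Gamma)$. So the image under $\psi$ of a connecting path in $f(V)$ has length at most a constant $C_1$, independent of $V$. Set
\[ M=4\pi(\rho+CB)+C_1. \]

Next, shorten those $\gamma_i$ that are ray tails, so that all of their iterates avoid $\{|z|\leq e\}$ and all connecting paths. We call the resulting arcs the \emph{tails}. Finally, choose $R\geq B$ so large that Proposition~\ref{prop:blocks} applies and the following hold.
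\begin{enumerate}[(R1)]
\item The initial points of the tails have modulus less than $e^R$.
\item Every point of $\Gamma$ of modulus at least $e^R$ is mapped into $\Gamma$ or lies on a tail.
\item If $V$ is a cell containing $0$, then the preimages of the base points in $V$ have modulus at most $e^R$.
\end{enumerate}
Here (R2) is possible by (T3), and (R3) concerns finitely many points.

\subsection*{Escaping endpoints sharing an itinerary}

\begin{prop}[Itineraries determine escaping endpoints]\label{prop:itin}
If $z,w\in\E(f)$ have the same itinerary, then $f^n(z)=f^n(w)$ for some $n\geq0$.
\end{prop}
\begin{proof}
Write $z_n=f^n(z)$ and $w_n=f^n(w)$, and suppose that $z_n\neq w_n$ for all $n$. For large $n$, neither point lies in $\Gamma$. Indeed, $f$ is bounded on $\Gamma_0$, and interior points of the arcs $\gamma_i$ are not free ends.

Passing to iterates, we may thus assume the following for all $n\geq0$. The points $z_n$ and $w_n$ lie in sectors, have modulus greater than $e^R$, and belong to a common cell $V_n$. Moreover, they have different external addresses, since two distinct slowest points cannot eventually share an address.

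We use the notation $x_n$, $T_n$, $h_n$, $e_n$ of Section~\ref{sec:blocks}, where $b_n$ is the logarithm in $T_n$ of the base point of the sector containing $z_n$. We shall verify the hypothesis of Proposition~\ref{prop:blocks}. This contradicts the assumption that $z$ is slowest.

Fix $m$. If $0\in V_m$, then $\re e_m\leq R$ by (R3). Any $y_m\in T_m$ with $\re y_m=R$ then satisfies $|y_m-e_m|\leq CR\leq MR$, so $(m,m)$ is an $R$-block. From now on we suppose that $0\notin V_m$.

\smallskip
\noindent\emph{Step 1: a path from $z_m$ to $w_m$.}
Let $\Sigma$ and $\Sigma'$ be the sectors containing $z_{m+1}$ and $w_{m+1}$; both lie in $f(V_m)$. Let $A$ be a path that runs in $\Sigma$ from $z_{m+1}$ to $b_\Sigma$, then along the connecting path to $b_{\Sigma'}$, and then in $\Sigma'$ to $w_{m+1}$. (If $\Sigma=\Sigma'$, the connecting path is constant.)

Let $\psi$ be the branch of $\log\circ(f|_{V_m})^{-1}$ with $\psi(z_{m+1})=x_m$. Then $\psi(b_\Sigma)=e_m$, and $\alpha_m=\psi\circ A$ joins $x_m$ to a logarithm of $w_m$.

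For $\Sigma^*\in\{\Sigma,\Sigma'\}$, the connected set $\psi(\Sigma^*)$ lies in a single tract $T$, and $\Phi(\psi(\Sigma^*))$ lies in a single tract $T'$. Put
\[ Y(\Sigma^*)=\{y\in T\colon\Phi(y)\in T',\ \re\Phi(y)\geq1\}\supset\psi(\Sigma^*). \]
For $y\in Y(\Sigma^*)$, we have $|\Phi(\psi(b_{\Sigma^*}))-\Phi(y)|\leq CB\re\Phi(y)$ by \eqref{eq:slope}. Lemma~\ref{lem:pull} then gives $|\psi(b_{\Sigma^*})-y|\leq4\pi(\rho\sz{y}+CB)$. By the choice of $C_1$ and $M$, we conclude that
\begin{equation}\label{eq:entrance}
|y-e_m|\leq M\sz{y}\qquad\text{for all }y\in\alpha_m\cup Y(\Sigma)\cup Y(\Sigma').
\end{equation}

\smallskip
\noindent\emph{Step 2: lifting the path.}
Call a path $\alpha$ \emph{clear} if it lies in $\{\re x>R\}$ and $\exp\circ\alpha$ avoids $\Gamma$. For $i=m,m-1,\dots,1$, as long as $\alpha_i$ is clear, define $\alpha_{i-1}=h_{i-1}\circ\alpha_i$.

Then $\exp\circ\alpha_{i-1}$ starts at $z_{i-1}$ and is mapped into $\C\setminus\Gamma$, so it stays in $V_{i-1}$. By induction, it ends at the unique preimage of $w_i$ in $V_{i-1}$, which is $w_{i-1}$. So each $\alpha_i$ joins $x_i$ to a logarithm of $w_i$.

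Let $j$ be the index of the last path that is defined. For $j\leq n<m$, the point $w_n$ has a logarithm whose address begins with $T_n\dots T_{m-1}$. For fixed $n$ this fails when $m$ is large, because $z_n$ and $w_n$ have different external addresses. Hence $j\to\infty$ as $m\to\infty$. In particular, $j>0$ for large $m$, and then $\alpha_j$ is not clear. It remains to find an $R$-block $(l,m)$ with $l\geq j$.

\smallskip
\noindent\emph{Step 3: finding a block.}
Suppose first that $\alpha_j$ meets $\{\re x\leq R\}$. Since it starts at $x_j$, it contains a point $y_j$ with $\re y_j=R$. For $j<i\leq m$, the iterate $y_i=\Phi^{i-j}(y_j)$ lies on the clear path $\alpha_i$. By \eqref{eq:entrance}, $(j,m)$ is an $R$-block.

Otherwise, $\alpha_j$ lies in $\{\re x>R\}$ and contains a point $y_j$ with $p=e^{y_j}\in\Gamma$. The point $f(p)$ lies on $\exp\circ\alpha_{j+1}$ if $j<m$, and on $A$ if $j=m$. In either case $f(p)\notin\Gamma$. So $p$ lies on a tail, by (R2).

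Lift the arc of this tail that leads from $p$ back to its initial point, obtaining a path $\beta_j$ that starts at $y_j$. All iterates of the tail avoid $\{|z|\leq e\}$. Hence $\beta_i=\Phi^{i-j}\circ\beta_j$ is defined for every $i\geq j$, lies in a single tract, and has real parts greater than $1$. For $j\leq i\leq m$ the path $\beta_i$ starts on $\alpha_i$. In particular, $\beta_i\subset T_i$ for $j\leq i<m$.

The path $\beta_m$ starts at $\psi(\zeta)$, where $\zeta=f^{m+1-j}(p)\in A$. Since $\zeta$ lies on an iterate of a tail, it is not on a connecting path. Thus $\zeta\in\Sigma^*$ for some $\Sigma^*\in\{\Sigma,\Sigma'\}$. As $\beta_m$ and $\beta_{m+1}$ each lie in a single tract, it follows that $\beta_m\subset Y(\Sigma^*)$.

Consider the continuous function $t\mapsto\min_{j\leq i\leq m}\re\beta_i(t)$. It is greater than $R$ at the start, and less than $R$ at the end by (R1). Choose $t$ at which it equals $R$, and let $l$ be an index attaining the minimum. By \eqref{eq:entrance}, the points $\beta_l(t),\dots,\beta_m(t)$ show that $(l,m)$ is an $R$-block.
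\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tether}]
By Proposition~\ref{prop:connected}, we need only show that $\E(f)$ is totally separated. Let $z\neq w$ be escaping endpoints, and suppose that they have the same itinerary. By Proposition~\ref{prop:itin} there is $n$ with $f^n(z)\neq f^n(w)$ and $f^{n+1}(z)=f^{n+1}(w)$. This contradicts the last claim of Lemma~\ref{lem:cells}.

Hence $V(f^n(z))\neq V(f^n(w))$ for some $n$. By Lemma~\ref{lem:cells}, the set
\[ \{\zeta\in\E(f)\colon V(f^n(\zeta))=V(f^n(z))\} \]
is open and closed in $\E(f)$. It contains $z$ and does not contain $w$.
\end{proof}

\section{Finding tethers}\label{sec:finding}

We prove Theorem~\ref{thm:main} by exhibiting a tether in each case.

\subsection*{Accessible singular values}
In case (a), choose for each singular value a curve as in the definition of accessibility, and let $\Gamma$ be their union. Then (T1) is clear. By Corollary~\ref{cor:arcs}(b), $\Gamma$ is the union of a compact set and finitely many disjoint ray tails, which gives (T2) and (T3).

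By Corollary~\ref{cor:arcs}(a), no escaping endpoint is interior to one of the chosen curves. So an escaping endpoint in $\Gamma$ is a singular value and lies only on its own curve. It is therefore a free end, which gives (T4).

\subsection*{Attracting and parabolic basins}
For case (b) we use the landing theorem of Benini and Rempe \cite[Theorem~1.4]{BR}. For a finite-order function with bounded postsingular set, it states that every repelling or parabolic periodic point is the landing point of a periodic ray. No singular value escapes, so such a ray lifts under all iterates. Hence every iterated preimage of a repelling or parabolic periodic point is accessible.

If $f$ is geometrically finite, then its postsingular set is bounded, its Fatou set consists of attracting and parabolic basins, and all cycles in $J(f)$ are repelling or parabolic \cite[Section~2]{MB}. The finitely many singular values in $J(f)$ have finite orbits, and are thus accessible. So the hypotheses of (b) hold.

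Now assume (b), and let $\mathcal F$ be the finite set of Fatou components visited by singular orbits. For each $U\in\mathcal F$ we construct an arc $\eta_U\subset U$ that tends either to an iterated preimage of a repelling or parabolic periodic point, or to $\infty$. In the second case, $f$ will map $\eta_U$ into another of these arcs.

If $U$ is periodic and parabolic, take an arc in a petal that ends at the parabolic point.

Suppose that $U$ is periodic and attracting, of period $p$, and put $G=f^p$. Let $Q\subset U$ be a closed hyperbolic disc, centred at the attracting point, that contains the compact set $S(G)\cap U$. Then $G(Q)\subset Q$. Join a point of $G(U)\setminus Q$ to one of its preimages by a smooth path in $U\setminus Q$. Lifting this path repeatedly, we obtain a curve $\eta\colon[0,\infty)\to U\setminus Q$ with $G(\eta(t+1))=\eta(t)$.

The pieces $\eta([n,n+1])$ have bounded hyperbolic length and leave every compact subset of $U$. So their spherical diameters tend to zero, and each finite accumulation point of $\eta$ is fixed by $G$. The accumulation set is connected, so $\eta$ tends to a fixed point of $G$ or to $\infty$.

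If $\eta$ tended to $\infty$, then so would $f^i\circ\eta$ for $0\leq i\leq p$. By \eqref{eq:exp}, the lengths of the pieces in the metric $|dz|/|z|$ would then decay geometrically, which is impossible. So $\eta$ tends to a periodic point. This point is repelling or parabolic, by the Snail Lemma \cite[\S16]{milnor}. Let $\eta_U$ be an arc in $\eta$ that ends there.

Finally, let $U$ be strictly preperiodic, and let $U'$ be the component containing $f(U)$. By induction we may assume that $\eta_{U'}$ has been defined. A terminal piece of $\eta_{U'}$ avoids the compact set $S(f)\cap F(f)$. Since $U'\setminus f(U)$ contains at most one point \cite{herring}, this piece lifts to an arc $\eta_U\subset U$. The accumulation set of the lift is connected. So it tends to $\infty$ or to a preimage of the end of $\eta_{U'}$.

Let $\Gamma$ be the union of the following sets:
\begin{itemize}
\item the closures of the arcs $\eta_U$;
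\item for each $U\in\mathcal F$, a continuum in $U$ that contains $S(f)\cap U$ and meets $\eta_U$;
\item a curve as in the definition of accessibility for each finite end of an $\eta_U$ in $J(f)$, and for each singular value in $J(f)$.
\end{itemize}
Then (T1) holds. The unbounded arcs $\eta_U$ are disjoint from each other and from all ray tails. Each is mapped into $\Gamma$, and along each of them $f$ is bounded or tends to $\infty$. Together with Corollary~\ref{cor:arcs}(b), this gives (T2) and (T3). Every escaping point of $\Gamma$ is interior to a ray tail, so $\Gamma\cap\E(f)=\emptyset$ by Corollary~\ref{cor:arcs}(a).

\subsection*{Real functions}
In case (c), take $\Gamma=\R$. Suppose that $f$ is unbounded on one of the two real half-axes. Since $f'(x)\neq0$ whenever $|f(x)|>1$, the function $|f|$ eventually increases to $\infty$ along this half-axis. Hence (T1)--(T3) hold.

By \eqref{eq:exp}, $|xf'(x)/f(x)|\to\infty$ along such a half-axis. So there is $r$ such that $|f(x)|\geq2|x|$ whenever $|x|\geq r$ and $f$ is unbounded on the half-axis containing $x$.

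Let $x\in\R$ escape. For large $n$, the orbit of $f^n(x)$ contains no critical point, stays in $\R\setminus[-r,r]$, and visits only half-axes on which $f$ is unbounded. Each component of $\R\setminus[-r,r]$ that it visits is mapped into a single such component. Hence the iterates tend to $\infty$ uniformly on the component containing $f^n(x)$. By Corollary~\ref{cor:arcs}(a), $f^n(x)$ is not slowest, and so neither is $x$. This gives (T4).

\subsection*{Non-escaping continua}
In case (d), take $\Gamma=X\cup f^{-1}(X)$. This closed set contains no escaping points, and $f$ is bounded on it. All of its points outside $X$ are mapped into $X$. So (T2)--(T4) hold with $k=0$.

The bounded components of $\C\setminus X$ are simply connected, the unbounded one is conformally a punctured disc, and none contains a singular value. As $f$ is transcendental, all components of $f^{-1}(\C\setminus X)$ are simply connected. Thus $f^{-1}(X)\cup\{\infty\}$ is connected. It meets $X$ because $X\cap f(X)\neq\emptyset$, so (T1) holds. This completes the proof of Theorem~\ref{thm:main}.\qed

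\begin{proof}[Proof of Corollary~\ref{cor:siegel}]
By \cite[Theorem~A]{FYZ}, the singular value of an exponential map with an invariant Siegel disc $\Delta$ of bounded type is the end of an arc in $\Delta$. So there is an arc $X\subset\Delta\cup\{a\}$ from the fixed point to $a$. The point $a$ does not escape, since otherwise the Fatou set would be empty \cite{EL}. Theorem~\ref{thm:main}(d) applies.
\end{proof}

\section{Is there always a tether?}\label{sec:further}

According to \cite[Conjecture~1.6]{ARG}, the set $\E(f_a)$ is totally separated for every $a\in\C$. Our results do not prove this. In particular, they leave open the case of a Cremer point.

By Theorem~\ref{thm:tether}, the conjecture holds for a given parameter as soon as it has a tether. For a Cremer or Siegel fixed point, it would be enough to join the fixed point to $a$ by a continuum of non-escaping points. We have not been able to construct such a continuum in general. Some control of the geometry appears to be unavoidable here, since a single dynamic ray that is dense in the Julia set would make $\E(f_a)$ connected \cite[Theorem~1.5]{ARG}.

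Finally, we have used finite order through \eqref{eq:order}, \eqref{eq:slope} and the finiteness of the number of sectors. We do not know whether Theorem~\ref{thm:tether} extends to the functions of infinite order for which connectedness is proved in \cite[Theorem~1.9]{ARG}.

\end{document}
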